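# A short proof of the uniform $L^\infty$ estimate for complex Monge-Ampère equations

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The study of the collapsing Kähler-Ricci flow led Tian to the following conjecture, recorded in [KT]. Consider compact connected Kähler manifolds $(X,\omega_X)$ and $(Y,\omega_Y)$ of dimensions $n\ge m$, and a holomorphic map $\pi:X\to Y$. Put $\omega=\pi^*\omega_Y$ and $\omega_t=\omega+t\omega_X$. Given a bounded function $F\ge0$ with positive integral, let $u_t$, $0<t<1$, be the bounded $\omega_t$-plurisubharmonic solution of

$$
(\omega_t+dd^cu_t)^n=c_tt^{n-m}F\omega_X^n,\qquad \max_Xu_t=0, \tag{0.1}
$$

where $dd^c=i\partial\bar\partial$ and $c_t$ makes the total masses agree. The conjecture says that $u_t$ stays bounded as $t\to0$. Kołodziej and Tian [KT, Theorem 1] proved it under a condition on the singular set of $\pi$, and suggested that $F\in L^p$, $p>1$, might suffice. Demailly and Pali [DP] and Eyssidieux, Guedj and Zeriahi [EGZ] then obtained the result for $F\in L^p$ with no such condition. This note gives a short proof of that stronger form. All norms are taken with respect to $\omega_X^n$.

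**Theorem 1.** *Let $1<p\le\infty$. There is a constant $C$, depending only on $X,\omega_X,\omega$ and $p$, such that for every nonzero $F\ge0$ in $L^p$ and every $t\in(0,1)$ the solution of (0.1) satisfies*

$$
\|u_t\|_\infty\le C\,\frac{\|F\|_p}{\|F\|_1}.
$$

The proofs in [DP] and [EGZ] extend the capacity method of [K]. The simplest earlier proofs known to us are the following two.

- Guo, Phong and Tong [GPT] build on an idea of Chen and Cheng [CC]. They solve an auxiliary Monge-Ampère equation for each sublevel set of the solution, derive an inequality between the measures of these sets, and finish by De Giorgi iteration.
- Guedj and Lu [GL1] use plurisubharmonic envelopes in place of auxiliary equations. They construct a weight from the distribution function of the solution, bound the energy of the resulting envelope, and integrate a second order differential inequality.

The later arguments in [L], [GL2] and [DZZ] again rely on De Giorgi or Moser iteration.

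Our proof consists of one auxiliary equation, one application of the maximum principle, and one integration. It involves no sublevel sets, capacities, envelopes, iteration or differential inequalities. The comparison with an auxiliary equation whose density depends on the solution is taken from [CC] and [GPT]. The pointwise inequality (1.4) below is an instance of one used in [GPT] and [GL1], and adapting a weight to the solution is also an idea of [GL1]. The new element, which we have not found in the literature, is the weight $(u+s)^{-2n}$, with $s>-\min u$ chosen so that the total mass does not change. The maximum principle then bounds this weight, and integrating the identity $s=(u+s)-u$ against it bounds $s$.

As in [KT], the estimate applies to the Kähler-Ricci flow. Suppose that $\pi$ is surjective and that $\omega=dd^c\log\Omega$ for a smooth volume form $\Omega$. By [TZ], the flow $\partial_\tau\eta=-\operatorname{Ric}(\eta)-\eta$ with $\eta(0)=\omega_X$ exists for all $\tau\ge0$. It has the form $\eta=\chi+dd^c\varphi$, where $\chi=e^{-\tau}\omega_X+(1-e^{-\tau})\omega$ and

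$$
\dot\varphi=\log\frac{e^{(n-m)\tau}\eta^n}{\Omega}-\varphi,\qquad\varphi(0,\cdot)=0. \tag{0.2}
$$

**Theorem 2.** *The function $\varphi$ is bounded on $[0,\infty)\times X$.*

This bound is also known (see [EGZ], [ST]). It is the only step in the convergence theorem of [KT] that uses Theorem 1.

Section 1 contains the whole proof of Theorem 1. Section 2 deduces Theorem 2. Section 3 shows that the same argument handles the weaker integrability assumptions of [GL1] and [GPT].

## 1. Proof of Theorem 1

For a Kähler form $\theta$ on $X$, write $\theta_u=\theta+dd^cu$ and

$$
MA(u)=\frac{\theta_u^n}{\int_X\theta^n},\qquad
\mathcal H(\theta)=\{u\in C^\infty(X):\ \theta_u>0,\ \max_Xu=0\}.
$$

By Stokes' theorem $MA(u)$ is a probability measure. We use two classical results.

**(Y)** (Yau [Y]) Every smooth positive volume form of total mass $1$ equals $MA(v)$ for some $v\in\mathcal H(\theta)$.

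**(T)** (Tian [T, Proposition 2.1]) There are $\alpha,A>0$ such that $\int_Xe^{-\alpha v}\omega_X^n\le A$ for all $v\in\mathcal H(\omega_1)$.

From (Y) we take only existence in a fixed Kähler class, and no estimate. Statement (T) concerns the single form $\omega_1=\omega+\omega_X$. Since $\omega_t\le\omega_1$, we have $\mathcal H(\omega_t)\subset\mathcal H(\omega_1)$. Hence (T) gives, for each finite $r\ge1$, a constant $C_r$ such that

$$
\|1-v\|_r\le C_r\qquad\text{for all } t\in(0,1),\ v\in\mathcal H(\omega_t). \tag{1.1}
$$

**Lemma 1.** *Let $\theta$ be a Kähler form, $u\in\mathcal H(\theta)$ and $\mu=MA(u)$. Then there is $v\in\mathcal H(\theta)$ such that*

$$
-\min_Xu\le\int_X(1-u)(1-v)^{2n}\,d\mu .
$$

*Proof.* The integral $\int_X(u+s)^{-2n}d\mu$ is continuous in $s>-\min u$ and tends to $0$ as $s\to\infty$. It tends to $\infty$ as $s\downarrow-\min u$, because $u-\min u=O(|z|)$ in coordinates centered at a minimum point, and $|z|^{-2n}$ is not integrable near $0\in\mathbb C^n$. So we can fix $s>-\min u$ such that the positive function $w=u+s$ satisfies $\int_Xw^{-2n}d\mu=1$. By (Y) there is $v\in\mathcal H(\theta)$ with

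$$
\theta_v^n=w^{-2n}\theta_u^n. \tag{1.2}
$$

We claim that

$$
1/w\le1-v\quad\text{on }X. \tag{1.3}
$$

Let $x$ be a maximum point of $v+1/w$. Since

$$
dd^c(1/w)=-w^{-2}dd^cu+2w^{-3}\,i\partial u\wedge\bar\partial u\ge-w^{-2}dd^cu,
$$

we have $dd^cv\le w^{-2}dd^cu$ at $x$, that is,

$$
\theta_v\le w^{-2}\theta_u+(1-w^{-2})\,\theta\quad\text{at }x. \tag{1.4}
$$

If $w(x)<1$, this gives $0<\theta_v<w^{-2}\theta_u$ at $x$, contradicting (1.2). So $w(x)\ge1$. As $v\le0$, the maximum of $v+1/w$ is at most $1$, which is (1.3).

Finally, $s=w-u$, $-u\ge0$ and $1-v\ge1$. Therefore (1.3) yields

$$
-\min_Xu<s=\int_X(w-u)\,w^{-2n}d\mu\le\int_X(1-u)(1-v)^{2n}d\mu .\qquad\square
$$

*Proof of Theorem 1.* We may assume $p<\infty$, since the case $p=\infty$ follows from $p=2$. Put $\theta=\omega_t$ and $f=F/\|F\|_1$. Equation (0.1) then reads $MA(u_t)=f\omega_X^n$.

**CASE 1: $u_t\in\mathcal H(\omega_t)$.** Let $r=(2n+1)p/(p-1)$. Lemma 1, Hölder's inequality and (1.1) give

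$$
\|u_t\|_\infty\le\|f\|_p\,\|1-u_t\|_r\,\|1-v\|_r^{2n}\le C_r^{2n+1}\|f\|_p .
$$

This is the required estimate.

**CASE 2: $u_t$ is only bounded.** This reduces to Case 1 by the usual approximation at fixed $t$ (compare [K]). We need three standard properties of bounded $\theta$-plurisubharmonic functions, none of which involves an a priori estimate. For the first two see [BT] or [GZ, Chapter 3], and for the third see [B].

(a) $MA$ is weakly continuous along uniformly bounded sequences that decrease, or increase almost everywhere.

(b) If $MA(\phi)\ge\nu$ and $MA(\psi)\ge\nu$ for a measure $\nu$, then $MA(\max(\phi,\psi))\ge\nu$.

(c) If $MA(\phi)=MA(\psi)$, then $\phi-\psi$ is constant.

Choose smooth $f_j>0$ with $\|f_j\|_1=1$, $\|f_j\|_p\le2\|f\|_p$ and $f_j\to f$ almost everywhere. By (Y) there are $\psi_j\in\mathcal H(\theta)$ with $MA(\psi_j)=f_j\omega_X^n$. By Case 1, $-M\le\psi_j\le0$, where $M=2C_r^{2n+1}\|f\|_p$.

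Let $\phi_k$ be the upper semicontinuous regularization of $\sup_{j\ge k}\psi_j$. By (b) and (a),

$$
MA(\phi_k)\ge\Big(\inf_{j\ge k}f_j\Big)\omega_X^n .
$$

The $\phi_k$ decrease to a $\theta$-plurisubharmonic function $\phi$ with $-M\le\phi\le0$, and (a) gives $MA(\phi)\ge f\omega_X^n$. Both measures have mass $1$, so they are equal. By (c), $u_t-\phi$ is constant, and hence $\|u_t\|_\infty\le M$. $\square$

One may also allow $u_t$ to be a priori unbounded, reading the left side of (0.1) as a non-pluripolar product. The proof is the same, with (c) replaced by Dinew's theorem [D], which extends it to functions of full Monge-Ampère mass.

## 2. Proof of Theorem 2

We follow the reduction in [KT]. It suffices to consider $\tau\ge1$, and $C$ denotes positive constants independent of $\tau$. Because $\omega^{m+1}=0$,

$$
e^{(n-m)\tau}\chi^n=\sum_{j=0}^m\binom nj(1-e^{-\tau})^je^{(j-m)\tau}\,\omega^j\wedge\omega_X^{n-j}. \tag{2.1}
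$$

This form is at most $C\Omega$ for all $\tau\ge0$. The maximum principle applied to (0.2) therefore gives $\varphi\le C$.

Next let $Q=(e^\tau-1)\dot\varphi-\varphi$. Differentiating (0.2), one finds

$$
(\partial_\tau-\operatorname{tr}_\eta dd^c)\,Q=(n-m)e^\tau+m-\operatorname{tr}_\eta\omega_X\le ne^\tau .
$$

Since $Q=0$ at $\tau=0$, we get $Q\le n(e^\tau-1)$. Hence $\dot\varphi\le C$ for $\tau\ge1$.

Define $F$ by

$$
F\omega_X^n=e^{\varphi+\dot\varphi}\Omega=e^{(n-m)\tau}\eta^n .
$$

Then $F\le Ce^\varphi\le C$. The integral of $F\omega_X^n$ equals that of (2.1). As $\pi$ is surjective, the term $j=m$ shows that $\|F\|_1\ge1/C$ for $\tau\ge1$. In particular $|\max_X\varphi|\le C$.

Finally, the function $(\varphi-\max_X\varphi)/(1-e^{-\tau})$ solves (0.1) with this $F$ and with $t=1/(e^\tau-1)\in(0,1)$. Theorem 1 bounds it uniformly, and so $\varphi$ is bounded. $\square$

## 3. Examples

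Changing the exponent in Lemma 1 gives a priori estimates for two larger classes of right hand sides.

The first is defined by the moment condition of [GL1].

**Proposition 3.** *Let $\theta,u,\mu$ be as in Lemma 1. Suppose that $\int_X|\psi|^qd\mu\le B$ for some $q>n$ and all $\psi\in\mathcal H(\theta)$. Then $\|u\|_\infty$ is bounded in terms of $n,q$ and $B$.*

*Proof.* Fix $\epsilon\in(0,1]$ with $n+2\epsilon\le q$. Put $\gamma=n/\epsilon$ and $k=n(1+\gamma)\ge2n$. As in Lemma 1, choose $w=u+s>0$ with $\int_Xw^{-k}d\mu=1$, and $v\in\mathcal H(\theta)$ with $\theta_v^n=w^{-k}\theta_u^n$.

At a maximum point of $v+w^{-\gamma}/\gamma$, inequality (1.4) holds with $w^{-1-\gamma}$ in place of $w^{-2}$. So $w\ge1$ at that point, and $w^{-\gamma}\le1-\gamma v$ on $X$. Since $s^\epsilon\le w^\epsilon+|u|^\epsilon$ and $k/\gamma=n+\epsilon$,

$$
s^\epsilon\le\int_X(w^\epsilon+|u|^\epsilon)\,w^{-k}d\mu\le\int_X(1+|u|^\epsilon)(1-\gamma v)^{n+\epsilon}d\mu .
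$$

Hölder's inequality bounds the right side in terms of $n,q$ and $B$. $\square$

The second class is that of [GPT]. Take $\theta=\omega_t$ and $\mu=f\omega_X^n$, with a bound on $\int_Xf\log^q(1+f)\,\omega_X^n$ for some $q>n$. Let $\alpha$ be as in (T). Separating the cases $f\ge e^{\alpha|\psi|/2}$ and $f<e^{\alpha|\psi|/2}$, we get

$$
f|\psi|^q\le(2/\alpha)^qf\log^q(1+f)+|\psi|^qe^{\alpha|\psi|/2}.
$$

By (T), the hypothesis of Proposition 3 holds with $B$ independent of $t$. So smooth solutions of (0.1) are uniformly bounded under this assumption as well.
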